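\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfN}{\mathsf N}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title{Branes as null surfaces in exceptional spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the pull-back of the generalized metric is by itself an action for branes, with no Wess--Zumino term, $\eta$-form or brane charge as input. The charge arises as an integration constant. The equations of motion imply a linear condition on an adjoint-valued current, and we prove that this condition is equivalent to the non-linear duality relations of the worldvolume gauge fields. A single action thereby gives the full bosonic equations of the M2- and M5-branes, the type IIA string and NS5-brane, the D2-, D3- and D4-branes, the $(p,q)$ strings and five-branes, and the D6-brane or Kaluza--Klein monopole. In particular, the self-duality of the M5-brane field strength, which has to be imposed by hand in arXiv:1712.10316, becomes the equation of motion for the intrinsic metric.
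\end{abstract}

\tableofcontents

\section{Introduction}

The double sigma model \cite{Duff,Hull04,LeePark} makes $T$-duality manifest by coupling a string to the generalized metric of a doubled target space. Exceptional generalized geometry and exceptional field theory \cite{Hull07,BGPW,CSW,HS} provide a generalized metric $\cM_{IJ}$ for the $U$-duality group $E_{d(d)}$, and one would like to build all brane actions from it. For this purpose, Sakatani and Uehara \cite{SU16,SU17} proposed
\begin{align}
 S=-\frac{1}{p+1}\int_\Sigma\Bigl[\,\frac12\,\cM_{IJ}\,\cP^I\wedge *_\gamma\cP^J-\cP^I\wedge\boldsymbol\eta_{IJ}\wedge\cE^J\Bigr]\,,
\label{eq:SU}
\end{align}
where the $\eta$-form $\boldsymbol\eta_{IJ}$ contains a charge that is chosen separately for each brane. This reproduces the M2-brane and the $(p,q)$-string. For the M5-brane it is a pseudo-action: the non-linear self-duality of the 3-form is compatible with its equations of motion but does not follow from them. For the Kaluza--Klein monopole (KKM), only the part without gauge fields was obtained in \cite{SU17}.

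Actions of the same form were later written in the full spacetime, and also for the D3-brane and the $(p,q)$ five-brane \cite{SU20}. Strings coupled to the external fields were treated in \cite{AB}, and first-order brane equations based on $E_{11}$ were proposed in \cite{West}. The widest range of branes has been reached in the Hamiltonian formulation \cite{HK,Osten21}, which now extends to $E_{8(8)}$, the KKM and proposals for exotic branes \cite{Osten24,OO}. There the worldvolume is split into space and time, and a brane is selected by a choice of currents.

In an older approach, the tension is generated by a worldvolume gauge field \cite{BLT,Townsend,BT}. For the M5-brane and the $S$-duality-covariant D3-brane, such Lagrangians were found case by case, and the duality relations are again imposed by hand \cite{CNS,CW}. For the $(p,q)$ five-brane the construction was carried to fourth order in the field strengths by Westerberg and Wyllard \cite{WW}, who asked for a more uniform description. Actions that do imply the M5-brane self-duality are known \cite{PST,KV,Van,Bansal}, but they are specific to that brane and are not written in a $U$-duality-covariant form.

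In this paper, we show that the second term of \eqref{eq:SU} can be dropped if the auxiliary gauge field in $\cP^I$ is restricted appropriately. The action is then
\begin{align}
 S=\frac12\int_\Sigma\rmd^{p+1}\sigma\;\Lambda^{ab}\,\cM_{IJ}\,\cP^I_a\,\cP^J_b\,,
\label{eq:action}
\end{align}
where $\Lambda^{ab}$ is a Lagrange multiplier. It has the same form for every brane, and it is polynomial in the worldvolume field strengths. Its equations of motion produce a constant charge $q$ and a current $J^I{}_J$ in the minimal nilpotent orbit, subject to the linear relation
\begin{align}
 \cM_{IK}\,J^K{}_J=\cM_{JK}\,J^K{}_I\,.
\end{align}
We prove that this relation is the non-linear self-duality relation for the M5-brane, and that it generates the Dirac--Born--Infeld (DBI) determinant for D-branes. Among the special cases are a closed-form, manifestly $\mathrm{SL}(2)$-covariant bosonic action for $(p,q)$ five-branes, and an action for the KKM with all of its gauge fields.

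Several ingredients come from earlier work. For the M2-brane and the $(p,q)$-string, \eqref{eq:action} reduces to the actions of \cite{BLT,Townsend}, and for $p=0$ it is the particle action of \cite{SU17,Blair}. That branes resemble null waves in extended spacetime was observed for supergravity solutions in \cite{BBR}. Strickland-Constable \cite{SC} wrote the equations of the string and of the $\mathrm{SL}(5)$ membrane as generalized geodesic equations and suggested that this should be universal. Imposing chirality through a quadratic constraint is due to Siegel \cite{Siegel}. The link between half-BPS objects and minimal nilpotent orbits is familiar from stationary supergravity solutions \cite{BNS}.

The plan is as follows. In Sect.~\ref{sec:model}, we define the action, state the results and bring the equations of motion into a universal form. In Sect.~\ref{sec:M}, we treat the M2- and M5-branes. In Sect.~\ref{sec:II}, we treat the type II branes and the KKM. Section~\ref{sec:concl} gives conclusions and the limits of the analysis. The group theory that we need is derived in Appendix~\ref{app:root}.

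\section{Exceptional sigma model}
\label{sec:model}

Throughout, the worldvolume $\Sigma$ is connected and oriented, and has dimension $n=p+1\geq2$. The induced metric $h_{ab}$ is Lorentzian, fields are smooth, and variations have compact support.

\subsection{A brief review of the $\eta$-form action}

We use the same symbol for a differential form and for the $E_{d(d)}$ generator that it multiplies. In the M-theory section, the ingredients of \eqref{eq:SU} are \cite{SU17}
\begin{align}
 \cM=L^\rmT\hat\cM L\,,\quad L=e^{C_3}e^{C_6}\,,\quad
 \cE^I=\cL^I{}_i\,\rmd X^i\,,\quad \cL=e^{-F_3}e^{-F_6}\,,\quad \cP^I=\cE^I-\cA^I\,.
\end{align}
Here $\hat\cM$ is block diagonal and is built from the spacetime metric, while $F_3=\rmd A_2$ and $F_6=\rmd A_5$. The type II sections are analogous.

In \cite{SU17}, the gauge field $\cA^I$ is arbitrary except that it has no vector component. It therefore absorbs $F_3$ and $F_6$ in the first term of \eqref{eq:SU}. They survive only in the second term, which requires a charge.

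\subsection{Our approach}

We let $\cA^I$ take values only in the space $\cK$ of generalized vectors that have no vector component and whose form components pull back to zero on $\Sigma$. In terms of the $\eta$-symbols of the M-theory section, $\cK$ is spanned by $\eta^{IJ;\,\mathtt I}\,\nu_J$, where $\nu$ lies in the section and satisfies $\nu_I\,\cE^I=0$. The gauge transformations of the potentials preserve $\cK$. For $d\leq7$, the action \eqref{eq:action} is thus $U$-duality covariant in the sense of \cite{SU17}, where the section is rotated together with the fields.

We consider two forms of the multiplier,
\begin{align}
 \text{vector form:}\quad \Lambda^{ab}=v^av^b\,,\qquad\quad
 \text{Polyakov form:}\quad \Lambda^{ab}=-e^{\omega}\sqrt{-\gamma}\,\gamma^{ab}\,.
\end{align}
The independent fields are the vector density $v^a$ in the first case, and the scalar $\omega$ and the Lorentzian metric $\gamma_{ab}$ in the second.

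The field $\cA^I$ is easily eliminated. The vector $L\cP_a$ splits into a purely tangential part and a part in $\cK$. The two are orthogonal with respect to $\hat\cM$, and $\hat\cM$ is non-degenerate on $\cK$. The equation for $\cA^I$ therefore removes the second part, and the first depends only on pull-backs. After absorbing an overall factor into $\Lambda^{ab}$, we obtain
\begin{align}
 \boxed{\quad S=\frac12\int_\Sigma\rmd^n\sigma\,\Lambda^{ab}\,\cN_{ab}\,,\qquad
 \cN_{ab}\equiv\cM(\cE_a,\cE_b)\,,\qquad \cE_a\equiv\cL\,\partial_a\,.\quad}
\label{eq:reduced}
\end{align}
From now on $\cM=L^\rmT\hat\cM L$ is the generalized metric of $\Sigma$ itself, built from the pulled-back fields. Since only pull-backs appear, \eqref{eq:reduced} makes sense in any eleven- or ten-dimensional background. We take it as the definition of the model in general.

The generalized geometry of $\Sigma$ has the algebra $\fg=\mathfrak e_{r(r)}$, with $r=n$ in M-theory and $r=n+1$ in type II theory \cite{Hull07,CSW,CdFPSW,GGP}. This algebra is graded by form degree. Its positive part $\fn$ is shown in Table~\ref{tab}, and brackets between forms are wedge products. We consider those values of $n\leq7$ for which $\fn$ contains an $n$-form. The representation $V=R_1$ has $T\Sigma$ as its part of lowest degree, and a form acts on $T\Sigma$ by contraction.

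\begin{table}[t]
\centering
\small
\begin{tabular}{|l|l|l|l|}\hline
 & $\fn$ & $n$ & brane\\ \hline
 M & $\Lambda^3\oplus\Lambda^6$ & $3,6$ & M2, M5\\
 IIA & $\Lambda^1\oplus\Lambda^2\oplus\Lambda^3\oplus\Lambda^5\oplus\Lambda^6\oplus\Lambda^7\oplus(\Lambda^7\otimes\Lambda^1)$ & $2,3,5,6,7$ & F1, D2, D4, NS5, D6\\
 IIB & $2\Lambda^2\oplus\Lambda^4\oplus2\Lambda^6$ & $2,4,6$ & $(p,q)1$, D3, $(p,q)5$\\ \hline
\end{tabular}
\caption{The algebra $\fn$, where $\Lambda^k\equiv\Lambda^kT^*\Sigma$, and the brane obtained for each $n$.}
\label{tab}
\end{table}

Both $L$ and $\cL$ take values in $\sfN\equiv\exp\fn$. We call an $\sfN$-valued field \emph{closed} if the forms in its logarithm are closed. Closed fields make up a group. The field $\cL$ is closed, and we vary its potentials. For $n=7$, the component of $\cL$ of degree eight is an unconstrained auxiliary field. It absorbs the dual graviton in $L$, so the dual graviton is never needed. The action is invariant under $L\to Lg$, $\cL\to g^{-1}\cL$ for closed $g$.

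Let $\pair{\cdot}{\cdot}$ be the invariant form on $\fg$, and let $\dagger$ denote the adjoint with respect to $\cM$. We define a $\fg$-valued density $J$ and the charge $q$ by
\begin{align}
 \pair{J}{\xi}\equiv\Lambda^{ab}\,\cM(\cE_a,\xi\,\cE_b)\quad(\xi\in\fg)\,,\qquad q\equiv J_{-n}\,,
\label{eq:J}
\end{align}
where $J_k$ is the component of degree $k$. Our results are the following.
\begin{itemize}
\item[(A)] Take any entry of Table~\ref{tab} and any solution of the vector form with $q\neq0$. Then $q$ is constant, and $J=\tilde\cL\,q\,\tilde\cL^{-1}$ for a closed field $\tilde\cL$. The embedding $X$ and the field strengths in $\tilde\cL$ solve the conventional bosonic equations of that brane, including the duality relations.
\item[(B)] Conversely, every solution of the conventional equations arises in this way near each point of $\Sigma$. This holds for both forms of the multiplier.
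\item[(C)] For the M2-, M5- and D3-branes, (A) also holds for the Polyakov form, with $\tilde\cL=\cL$. The equation for $\gamma_{ab}$ alone is equivalent to the non-linear duality relation, together with the equation that fixes the $n$-form field strength.
\end{itemize}
As in \cite{BLT}, the tension may come out with either sign. Reversing both the tension and the charge only reverses the sign of the conventional action.

\subsection{Equations of motion}
\label{sec:eom}

Since $\Lambda^{ab}$ is symmetric, \eqref{eq:J} gives $J^\dagger=J$. The variation of the action is
\begin{align}
 \delta S=\int\rmd^n\sigma\,\Bigl[\frac12\,\delta\Lambda^{ab}\,\cN_{ab}+\pair{J}{\delta\cL\,\cL^{-1}}+\frac12\pair{J}{\cM^{-1}\delta\cM}\Bigr]\,.
\end{align}
We have dropped the part of $\cM^{-1}\delta\cM$ proportional to the identity. It multiplies $\Lambda^{ab}\cN_{ab}$, which vanishes by the equation for the multiplier.

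When the potentials are varied, $\delta\cL\,\cL^{-1}=\rmd\epsilon$ is an arbitrary exact element of $\fn$, with an arbitrary part of degree eight if $n=7$. Their equations are therefore
\begin{align}
 \rmd J_{-k}=0\quad(1\leq k\leq n)\,,\qquad J_{-k}=0\quad(k>n)\,,
\label{eq:closed}
\end{align}
where the $k$-vector density $J_{-k}$ is regarded as an $(n-k)$-form. In particular, $q$ is constant. A background gauge transformation gives $\cM^{-1}\delta\cM=\rmd\epsilon+(\rmd\epsilon)^\dagger$. Hence the first set of equations says that $\int\pair{J}{\cM^{-1}\delta\cM}$ vanishes for all such transformations.

We now show that, in the vector form with $q\neq0$, the equations of motion imply
\begin{align}
 \boxed{\quad J=\tilde\cL\,q\,\tilde\cL^{-1}\,,\qquad J^\dagger=J\,,\qquad \int\rmd^n\sigma\,\pair{J}{\cM^{-1}\delta_X\cM}=0\,,\quad}
\label{eq:universal}
\end{align}
with $\tilde\cL$ closed. Here $\delta_X$ is the variation induced by an arbitrary change of the embedding. We call the second equation the self-duality relation. Only the first equation remains to be derived.

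The equation for $v^a$ is $\cN_{ab}v^b=0$, so the generalized vector $\cL v$ is null. By (R1) of Appendix~\ref{app:root}, $J$ is then a \emph{root element}, that is, a non-zero multiple of a conjugate of a root vector. By (R2), $J=NqN^{-1}$ at each point for some $N\in\sfN$.

We next show that $N$ can be chosen closed, for any field of root elements that satisfies \eqref{eq:closed} with $q\neq0$. Conjugation by a closed field preserves \eqref{eq:closed}, because brackets are wedge products. Suppose that by such conjugations we have arranged $J_{-n+j}=0$ for $0<j<k$. If $\log N$ starts with a term $\xi_j$ of degree $j<k$, then $[\xi_j,q]=0$, and we may replace $N$ by $Ne^{-\xi_j}$. We can thus assume that $\log N$ starts in degree $k$, so that
\begin{align}
 J_{-n+k}=[\xi_k,\,q]\,.
\end{align}
For $k<n$, both $\xi_k$ and $J_{-n+k}$ are multiplets of $k$-forms. Since $q$ is constant and $\mathrm{SL}(n)$-invariant, the map $\xi_k\mapsto[\xi_k,q]$ is a constant matrix acting on the multiplet index. Applying a constant right inverse on its image to the closed form $J_{-n+k}$, we obtain a smooth closed solution $\xi_k$. For $k\geq n$, closedness is no condition, and any constant right inverse will do. Conjugation by $e^{-\xi_k}$ now removes $J_{-n+k}$. After finitely many steps $J$ has become $q$, which proves \eqref{eq:universal}.

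Let us turn to the converse. Suppose that $J=NqN^{-1}=J^\dagger$ with $N\in\sfN$, and put $e_a\equiv N\partial_a$. The charge $q$ maps the $(n-1)$-forms in $V$ onto $T\Sigma$, and it annihilates $T\Sigma$. Hence $e_a=Jx_a$ for some $x_a\in V$, and $Je_a=0$. We insert the identity \eqref{eq:extremal},
\begin{align}
 J^2\xi-2J\xi J+\xi J^2=-2\pair{J}{\xi}\,J\,,
\end{align}
into $\cM(x_a,\,\cdot\;x_b)$ and use $J^\dagger=J$ and $J^2x_a=0$. The result is
\begin{align}
 \cM(e_a,e_b)=0\,,\qquad \cM(e_a,\xi\,e_b)=g_{ab}\,\pair{J}{\xi}\,,\qquad g_{ab}\equiv\cM(x_a,Jx_b)\,.
\label{eq:g}
\end{align}

Now let \eqref{eq:universal} hold, and suppose that at a given point $g_{ab}$ is indefinite for some choice of $N$. We multiply $\tilde\cL$ on the right by a constant element that commutes with $q$, so as to obtain a closed field $\cL$ equal to $N$ at that point. Nearby, $\Lambda^{ab}g_{ab}=1$ can be solved with either form of the multiplier. By \eqref{eq:g}, we then have $\cN_{ab}=0$, and the current \eqref{eq:J} is $J$. It satisfies \eqref{eq:closed} because $\cL$ is closed. All of the equations of motion therefore hold.

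To prove (A) and (B), it remains to identify \eqref{eq:universal} with the conventional equations of each brane, and to find an $N$ for which $g_{ab}$ is indefinite.

\section{M-branes in exceptional spacetime}
\label{sec:M}

For $n\leq6$ we have $V=T\Sigma\oplus\Lambda^2\oplus\Lambda^5$. In the conventions of \cite{SU17},
\begin{align}
 e^{C_3}e^{C_6}\,(w,\,\alpha,\,\chi)=\bigl(w,\ \alpha-\iota_wC_3,\ \chi+C_3\wedge\alpha-\tfrac12\,C_3\wedge\iota_wC_3-\iota_wC_6\bigr)\,.
\label{eq:Naction}
\end{align}
It follows that $L\cL=e^{-H_3}e^{-H_6}$, where
\begin{align}
 H_3\equiv F_3-C_3\,,\qquad H_6\equiv F_6-C_6-\tfrac12\,C_3\wedge F_3\,.
\end{align}
For $u\in T\Sigma$ we thus have
\begin{align}
 \hat\cE(u)\equiv L\cL\,u=\bigl(u,\ \iota_uH_3,\ \iota_uH_6-\tfrac12\,H_3\wedge\iota_uH_3\bigr)\,.
\end{align}

\subsection{M2-brane}

Here all three statements can be checked directly. Writing $H_3=f\,\vol$, we find $\cN_{ab}=(1-f^2)\,h_{ab}$. For either form of the multiplier, the action is that of \cite{BLT},
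\begin{align}
 S=-\frac12\int\tau\,(1-f^2)\,\vol\,,\qquad \tau\equiv-\frac{\Lambda^{ab}h_{ab}}{\sqrt{-h}}\,.
\end{align}
The constraint gives $f=-s$ with $s=\pm1$, and the remaining variation is
\begin{align}
 \delta S=\int\tau\;\delta\bigl[-\vol+s\,(C_3-F_3)\bigr]\,.
\end{align}
The equation for $A_2$ makes $\tau$ constant. The equation for $X$ is then that of a membrane with tension $\tau$ and charge $s\tau$.

\subsection{M5-brane}
\label{sec:M5}

We write $H\equiv H_3$, $H_6=f\,\vol$ and $(H^2)_{ab}\equiv H_{acd}H_b{}^{cd}$. We define an endomorphism $\kappa$ of $T\Sigma$ by
\begin{align}
 \iota_{\kappa u}\vol=-\tfrac12\,H\wedge\iota_uH\,,\qquad\text{that is,}\qquad
 h(\kappa u,w)=-\tfrac12\,\iota_uH\cdot\iota_w{*H}\,.
\label{eq:kappa}
\end{align}
It is traceless because $H\wedge H=0$. With $U\equiv f+\kappa$ and $\bar U\equiv f-\kappa$, we have $\hat\cE(u)=(u,\,\iota_uH,\,\iota_{Uu}\vol)$, and the action is
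\begin{align}
 S=\frac12\int\rmd^6\sigma\,\Lambda^{ab}\,\Bigl[h_{ab}+\frac12\,(H^2)_{ab}-h_{cd}\,U^c{}_a\,U^d{}_b\Bigr]\,.
\label{eq:M5action}
\end{align}

\subsubsection{Results from the superembedding approach}

We recall the conventional equations \cite{HSW,SS,GW}, in the notation used in \cite{SU17}. Define
\begin{align}
 K\equiv\sqrt{1+\tfrac1{24}\tr H^2}\,,\qquad
 C\equiv K^{-1}\bigl(1+\tfrac1{12}\tr H^2-\tfrac14\,H^2\bigr)\,.
\label{eq:KC}
\end{align}
The non-linear self-duality relation with chirality $s=\pm1$, and the two identities that accompany it, are
\begin{align}
 C_a{}^d\,H_{dbc}=s\,(*H)_{abc}\,,\qquad C+C^{-1}=2K\,,\qquad C^{-2}=1+\tfrac12\,H^2\,.
\label{eq:HSW}
\end{align}
The scalar field equation states that, for every normal vector $\zeta$,
\begin{align}
 \zeta_i\,C^{ab}\,\nabla_a\partial_bX^i\;\vol=-s\,\bigl(\iota_\zeta F_7+\iota_\zeta F_4\wedge H\bigr)\,,
\label{eq:HSWX}
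\end{align}
where $F_4\equiv\rmd C_3$ and $F_7\equiv\rmd C_6+\frac12\,C_3\wedge F_4$.

\subsubsection{Self-duality relation for the M5-brane}

We show that $J^\dagger=J$ is equivalent to \eqref{eq:HSW} together with $f=-sK$. In this and the next subsection, the field strengths are those of $\tilde\cL$.

The charge is a multiple of the map that sends $\iota_y\vol$ to $y$ and annihilates $T\Sigma\oplus\Lambda^2$. Using \eqref{eq:Naction}, we can therefore write
\begin{align}
 LJL^{-1}=-\mu\sqrt{-h}\;\hat\cE\circ\pi\,,\qquad
 \pi(w,\,\alpha,\,\iota_y\vol)\equiv y+z-\bar Uw\,,\qquad \iota_z\vol\equiv H\wedge\alpha\,,
\end{align}
where $\mu\neq0$ is constant. Since $\pi:V\to T\Sigma$ is onto, $J^\dagger=J$ holds if and only if there is a symmetric form $\hat g$ such that
\begin{align}
 \hat\cM\bigl(\hat\cE(u),\,x\bigr)=\hat g(u,\,\pi x)\qquad\text{for all }u\in T\Sigma\,,\ x\in V\,.
\label{eq:M5sd}
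\end{align}
This $\hat g$ is proportional to the $g$ of \eqref{eq:g}. Taking $x=\iota_y\vol$ gives $\hat g(u,y)=-h(Uu,y)$. Taking $x=w$ then gives $h(u,w)=h(Uu,\bar Uw)$. Taking $x=\alpha$ gives $\iota_uH\cdot\alpha=-h(Uu,z)=-\alpha\cdot\iota_{Uu}{*H}$. Thus \eqref{eq:M5sd} is equivalent to
\begin{align}
 U_{ab}=U_{ba}\,,\qquad U\bar U=1\,,\qquad \iota_uH=-\iota_{Uu}{*H}\,.
\label{eq:U}
\end{align}

Assume \eqref{eq:U}. Then $\kappa$ is symmetric and $\kappa^2=f^2-1$. If $f^2<1$, a multiple of $\kappa$ would map $h$ to $-h$, which is impossible in signature $(1,5)$. Hence $f^2\geq1$. By \eqref{eq:g} we have $\cN_{ab}=0$, which now reads $U^2=1+\frac12H^2$. Combining this with $U(2f-U)=1$, we obtain
\begin{align}
 f\,U=1+\tfrac14\,H^2\,.
\end{align}
Its trace gives $f^2=K^2$. Writing $f=-sK$ and comparing $\bar U=2f-U$ with \eqref{eq:KC}, we find
\begin{align}
 \bar U=-s\,C\,,\qquad U=-s\,C^{-1}\,.
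\label{eq:UC}
\end{align}
All three relations in \eqref{eq:HSW} follow.

Conversely, assume \eqref{eq:HSW}, and choose the 6-form $F_6$ such that $f=-sK$. From \eqref{eq:kappa},
\begin{align}
 h(\kappa u,w)=-\frac s2\,\iota_uH\cdot\iota_{Cw}H=-\frac s2\,h\bigl(u,(C^{-2}-1)\,Cw\bigr)\,.
\end{align}
Thus $\kappa=\frac s2\,(C-C^{-1})$, which gives \eqref{eq:UC} and then \eqref{eq:U}. The matrix $f+t\kappa$ is invertible for $0\leq t\leq1$, because $(f+t\kappa)(f-t\kappa)=f^2-t^2(f^2-1)>0$. Hence $\hat g$ has the signature of $\pm h$ and is indefinite, as required for (B).

Let us relate this to \cite{SU17}. The M5-brane $\eta$-form is the $\cL$-transform of a static charge, so $x^I\boldsymbol\eta_{IJ}\wedge\cE^J$ is proportional to $\iota_{\pi Lx}\vol$. Equation \eqref{eq:M5sd} is therefore their relation $\boldsymbol\eta_{IJ}\wedge\cP^J=\cM_{IJ}*_\gamma\cP^J$, with $\cP=\cE$ and with the Hodge star of the five-brane metric $C^{-1}$. There it was verified by assuming \eqref{eq:HSW}. Here it follows from the action and implies \eqref{eq:HSW}.

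\subsubsection{Equations for the scalar fields}

By \eqref{eq:g}, any variation around a self-dual configuration takes the form $\frac12\,\delta\cN_{ab}=\hat g_{ab}\,\Theta$, where
\begin{align}
 \pair{J}{\delta\tilde\cL\,\tilde\cL^{-1}+\tfrac12\,\cM^{-1}\delta\cM}=-\mu\sqrt{-h}\;\Theta\,.
\end{align}
At fixed $h$, \eqref{eq:M5sd} gives $\frac12\,\delta\cN(u,u)=\hat g\bigl(u,\pi\,\delta\hat\cE(u)\bigr)$, and the definition of $\pi$ gives
\begin{align}
 \iota_{\pi\delta\hat\cE(u)}\vol=\iota_u\bigl(\delta H_6-\tfrac12\,H\wedge\delta H\bigr)\,.
\end{align}
To find the dependence on $\delta h$, let $a\in\mathfrak{gl}(6)$ act on $h$, $H$ and $H_6$ together. This preserves $\cN_{ab}=0$, so $\Theta=0$. For this variation $\delta h_{ab}=2a_{(ab)}$, and \eqref{eq:kappa} gives $\delta H_6-\frac12H\wedge\delta H=\tr(\bar Ua)\,\vol$. With \eqref{eq:UC}, we conclude that
\begin{align}
 \Theta\,\vol=\frac s2\,C^{ab}\,\delta h_{ab}\,\vol+\delta H_6-\frac12\,H\wedge\delta H\,.
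\label{eq:Theta}
\end{align}

The last equation in \eqref{eq:universal} is $\int\Theta\,\vol=0$. Variations of the potentials in $\tilde\cL$ do not contribute to this integral, so we may add them freely. A tangential $\delta X$ can then be completed to a worldvolume diffeomorphism, for which $\Theta=0$. For a normal variation $\delta X=\zeta$, we add $\delta A_2=\iota_\zeta C_3$ and find
\begin{align}
 \delta h_{ab}=-2\,\zeta_i\nabla_a\partial_bX^i\,,\quad \delta H=-\iota_\zeta F_4\,,\quad
 \delta H_6=-\iota_\zeta F_7-\tfrac12\,\iota_\zeta F_4\wedge H+(\text{exact})\,.
\end{align}
Substitution into \eqref{eq:Theta} gives precisely \eqref{eq:HSWX}. This proves (A) and (B) for the M5-brane.

We add a comment on the vector form. By (R1), $\cL v$ lies in the image of $J$, which is $\tilde\cL\,T\Sigma$. Hence $\iota_v(F_3-\tilde F_3)=0$, and the closed form $F_3-\tilde F_3$ is constant along $v$. This is the semi-local freedom known from the dual formulation of the M5-brane action \cite{KV}. Indeed, if $v$ is spacelike with unit direction $\hat v$, solving $\cN(v,v)=0$ gives a Lagrangian of that type,
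\begin{align}
 f=\pm\sqrt{\det\bigl(1+h^{-1}\iota_{\hat v}H\bigr)}+\tfrac12\,\iota_{\hat v}H\cdot\iota_{\hat v}{*H}\,.
\end{align}

\subsection{Self-duality from the intrinsic metric}

In this subsection, we prove (C) for the M5-brane and, by the same argument, for the D3-brane. In these cases $(\fg,V)$ is $(\mathfrak e_{6(6)},\mathbf{27})$ or $(\mathfrak{so}(5,5),\mathbf{16})$.

In the Polyakov form, $\Lambda^{ab}$ ranges over an open set of symmetric tensors as $\gamma_{ab}$ is varied. The equation for $\gamma_{ab}$ is therefore $\cN_{ab}=0$. Let $q_1$ span the one-dimensional space $\fg_{-n}$, and put $Q\equiv\cL\,q_1\cL^{-1}$. We claim that
\begin{align}
 \boxed{\quad\cN_{ab}=0\quad\Longleftrightarrow\quad Q^\dagger=Q\,.\quad}
\label{eq:null}
\end{align}
The implication from right to left is contained in \eqref{eq:g}.

For the other direction, note that in both cases the image of $q_1$ is exactly $T\Sigma$. Thus $\cN_{ab}=0$ says that the image of $Q$ is null, or $Q^\dagger Q=0$. By (R3), the pair $(Q,Q^\dagger)$ is conjugate to multiples of two root vectors $(E_\alpha,E_\beta)$.

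If $(\alpha,\beta)=-2$, then $E_\beta E_\alpha\neq0$ on $V$. If $(\alpha,\beta)=-1$, the two roots generate an $\mathfrak{sl}(3)$, under which $V$ contains both a triplet and an antitriplet. The product $E_\beta E_\alpha$ is non-zero on one of these. Hence $(\alpha,\beta)\geq0$, so that $Q$ and $Q^\dagger$ commute. Since each of them squares to zero, $Y\equiv Q-Q^\dagger$ satisfies
\begin{align}
 Y^\dagger=-Y\,,\qquad Y^2=0\quad\text{on }V\,.
\end{align}

The Lorentzian signature now enters. The elements with $Y^\dagger=-Y$ form the algebra $\mathfrak{usp}(4,4)$ for the M5-brane and $\mathfrak{so}(5,\mathbb C)\cong\mathfrak{sp}(4,\mathbb C)$ for the D3-brane \cite{HJ}. (These real forms are fixed by counting the generators that carry a time index, which number 16 and 10.) Suppose that $Y\neq0$. Then $Y$ has a nilpotent Jordan block $\mathsf J_m$ with $m\geq2$ in the $\mathbf 8$ or in the $\mathbf 4$, respectively.

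In the first case the $\mathbf 8$ is quaternionic, so its Jordan blocks come in pairs, and $\mathbf{27}\oplus\mathbf 1=\Lambda^2\mathbf 8$ contains $\mathsf J_m\otimes\mathsf J_m$. In the second case $\mathbf{16}=\mathbf 4\otimes\bar{\mathbf 4}$ contains it as well. But $\mathsf J_m\otimes\mathsf J_m$ has a block of size $2m-1\geq3$, which contradicts $Y^2=0$. Hence $Y=0$, and \eqref{eq:null} is proven.

By \eqref{eq:g}, the current \eqref{eq:J} is now proportional to $Q$, and by \eqref{eq:closed} its lowest component is constant. Thus \eqref{eq:universal} holds with $\tilde\cL=\cL$. Together with Sects.~\ref{sec:M5} and \ref{sec:D}, this proves (C). We have made no assumption about initial data or about the size of the field strengths. The multiplier enters the other equations only through $\Lambda^{ab}g_{ab}$, so its remaining components are arbitrary, as in \cite{Siegel}.

\section{Type II branes in exceptional spacetime}
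\label{sec:II}

The type II actions are obtained by evaluating the finite exponential in \eqref{eq:reduced}. For example, for the D3-brane in the Einstein frame,
\begin{align}
 \cN(u,u)=h(u,u)+m_{\alpha\beta}\,\iota_uH_2^\alpha\cdot\iota_uH_2^\beta
 +\bigl|\iota_uH_4+\tfrac12\,\epsilon_{\alpha\beta}\,H_2^\alpha\wedge\iota_uH_2^\beta\bigr|^2\,,
\end{align}
where $m_{\alpha\beta}$ is the axio-dilaton matrix. We will not need such expansions, because the self-duality relation can be solved for all D-branes and strings at once.

\subsection{Solving the self-duality relation}
\label{sec:solve}

Suppose that $D\in\fg$ defines a second grading, which we call the level. We assume that $\fn$ has non-negative levels, that $q$ has level $-1$, and that
\begin{align}
 \cM=L'^{\rmT}\cM_0\,L'\,,\qquad L'=e^{(\text{level}\,\geq\,2)}\,e^{\sfC'}\,,
\end{align}
where $\cM_0$ is block diagonal in the level and $\sfC'$ has level one. We denote the adjoint with respect to $\cM_0$ by $\ddagger$. It reverses the level.

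The current $J=\tilde\cL q\tilde\cL^{-1}$ has no component below level $-1$. Its component at level $-1$ is $\Psi\equiv\ell\,q\,\ell^{-1}$, where $\ell$ is the level-zero part of $\tilde\cL$. The relation $J^\dagger=J$ therefore gives
\begin{align}
 \hat J\equiv L'JL'^{-1}=\Psi+\hat J^{(0)}+\Psi^\ddagger\,,
\end{align}
with $\hat J^{(0)}$ at level zero. We apply \eqref{eq:extremal} to $\hat J$ with $\xi=D$, using $[\hat J,D]=\Psi-\Psi^\ddagger$. The level-zero part of the identity, and its pairing with $D$, give
\begin{align}
 [\Psi,\Psi^\ddagger]=c\,\hat J^{(0)}\,,\qquad c^2=-\rho\,,\qquad\text{where}\quad
 c\equiv\pair{\hat J}{D}\,,\quad \rho\equiv\pair{\Psi}{\Psi^\ddagger}\,.
\label{eq:c}
\end{align}
Under a variation of the background, $\Psi$ is fixed and $\delta\Psi^\ddagger=[\Psi^\ddagger,\cM_0^{-1}\delta\cM_0]$. Hence
\begin{align}
 \delta\rho=\pair{[\Psi,\Psi^\ddagger]}{\cM_0^{-1}\delta\cM_0}=c\,\pair{\hat J^{(0)}}{\cM_0^{-1}\delta\cM_0}\,.
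\label{eq:drho}
\end{align}
We check below that $c\neq0$ in every case. Then $\rho<0$, $c=\pm\sqrt{-\rho}$, and
\begin{align}
 \frac12\pair{J}{\cM^{-1}\delta\cM}=\frac12\pair{\hat J^{(0)}}{\cM_0^{-1}\delta\cM_0}+\pair{\Psi}{\delta\sfC'}
 =\delta\bigl[\mp\sqrt{-\rho}+\pair{\Psi}{\sfC'}\bigr]\,.
\label{eq:master}
\end{align}

Conversely, take any $\Psi=\ell q\ell^{-1}$ with $\rho<0$, and either sign of $c=\pm\sqrt{-\rho}$. By \eqref{eq:extremal},
\begin{align}
 \hat J\equiv e^{-\Psi^\ddagger/c}\,\Psi\,e^{\Psi^\ddagger/c}=\Psi+\frac1c\,[\Psi,\Psi^\ddagger]+\Psi^\ddagger\,.
\label{eq:solution}
\end{align}
This is a self-adjoint root element, and it satisfies \eqref{eq:master}.

To compute $g_{ab}$, we take $N=L'^{-1}e^{-\Psi^\ddagger/c}\,\ell$ and put $y\equiv\ell u$. We have $(\Psi^\ddagger)^2y=0$. For $r\leq7$ this holds because root elements square to zero on $V$. For $r=8$, where $V=\fg$, it follows from \eqref{eq:extremal}, since $y$ then has level $-2$ and $\pair{\Psi^\ddagger}{y}=0$. The null vector $L'Nu=y-\Psi^\ddagger y/c$ thus has two components, at adjacent levels and with opposite norms. Choosing $\xi=L'^{-1}DL'$ in \eqref{eq:g}, we obtain
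\begin{align}
 c\;g(u,u)=-\cM_0(\ell u,\,\ell u)\,.
\label{eq:open}
\end{align}

\subsection{D-branes, $(p,q)$ five-branes and the Kaluza--Klein monopole}
\label{sec:D}

We consider $n=3,5,7$ in type IIA theory and $n=4,6$ in type IIB theory. In the last case $q$ is an $\mathrm{SL}(2)$ doublet. Since the action is manifestly $\mathrm{SL}(2,\mathbb R)$ covariant and $q$ is constant, we may rotate $q$ to a pure D5-brane charge.

We use the grading associated with the $T$-duality subalgebra. Level zero is $\mathfrak{so}(n,n)\oplus\mathbb R$, and level one is the spinor of Ramond--Ramond forms. The matrix $\cM_0$ contains the string-frame metric $h$, the $B$-field and the dilaton $\phi$, while $\ell$ contains a closed 2-form $F_2$. With $\cF\equiv F_2-B$ and $\sfC'=e^{-B}\wedge\sfC$, where $\sfC$ is the sum of the Ramond--Ramond potentials, we have
\begin{align}
 \pair{\Psi}{\sfC'}\,\rmd^n\sigma=\mu\,\bigl(e^{F_2}\wedge\sfC'\bigr)_n=\mu\,\bigl(e^{\cF}\wedge\sfC\bigr)_n
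\end{align}
for a constant $\mu\neq0$.

In the standard parameterization, the orthonormal components of $e^\phi\,\sfC$ multiply normalized root vectors. The norm $\pair{E_\alpha}{E_\alpha^\ddagger}$ of such a vector is $-1$ if it carries the time index and $+1$ otherwise. The components of $e^\cF$ are the principal Pfaffians of $\cF$, so $|e^\cF|^2=\det(1+h^{-1}\cF)$. Therefore
\begin{align}
 \rho=\mu^2e^{-2\phi}\,(\det h)\,|e^\cF|^2=\mu^2e^{-2\phi}\det(h+\cF)\,.
\end{align}

Suppose that $c=0$. By \eqref{eq:drho}, $\rho$ is then stationary under all variations of $h$ and $B$, so every cofactor of $h+\cF$ vanishes. This is impossible, because in an orthonormal frame the spatial minor is $\det(\delta_{ij}+\cF_{ij})\geq1$. Hence $c\neq0$. In particular, the inequality $\det(h+\cF)<0$ is a consequence of the equations of motion. The quantity varied in \eqref{eq:master} is now the Lagrangian of
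\begin{align}
 S_{\text D}=\mp|\mu|\int\rmd^n\sigma\,e^{-\phi}\sqrt{-\det(h+\cF)}+\mu\int e^\cF\wedge\sfC\,.
\label{eq:DBI}
\end{align}

Let \eqref{eq:universal} hold. By \eqref{eq:master}, its last equation is the equation for $X$ derived from $S_{\text D}$. Since $S_{\text D}$ depends on $F_2=\rmd A_1$ only through $\cF$, a variation of $A_1$ has the same effect as a gauge transformation of $B$. The equation for $A_1$ then follows from \eqref{eq:closed}. The other field strengths that appear in $J$ are fixed in terms of $\cF$ by \eqref{eq:solution}, and these are the duality relations. This proves (A).

Conversely, take a solution of $S_{\text D}$ and define $J$ by \eqref{eq:solution}. All generators of degree $\leq-n$ have level $\leq-1$, so the component of $J$ of lowest degree is $q$. The action $S_{\text D}$ is stationary under gauge transformations of $B$ by the equation for $A_1$, and it is invariant under the other background gauge transformations. Hence \eqref{eq:closed} holds. The argument of Sect.~\ref{sec:eom} then supplies a closed $\tilde\cL$, and \eqref{eq:universal} follows.

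By \eqref{eq:open}, $g$ is proportional to the open-string metric $(h+\cF)^\rmT h^{-1}(h+\cF)$, which is Lorentzian. In type IIB theory, the element $N$ used there may involve the axion generator, which is not in $\fn$. This generator commutes with $q$ and annihilates $T\Sigma$, so it can be removed by a multiplication on the right that changes neither $J$ nor $g$. This proves (B).

For $n=6$, undoing the $\mathrm{SL}(2,\mathbb R)$ rotation gives the $(p,q)$ five-brane \cite{BRKOR}. The action \eqref{eq:reduced} itself does not refer to $(p,q)$. It contains two 1-form potentials, one 3-form potential and two 5-form potentials, which is the field content of \cite{WW}.

For $n=7$, \eqref{eq:DBI} is the D6-brane action. This is the action of the eleven-dimensional KKM in coordinates adapted to its Killing vector \cite{BJO,BEL}. It includes the worldvolume gauge field and the complete Wess--Zumino term.

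\subsection{Strings and the NS5-brane}

For $n=2$ in type IIB theory, we take the level to be half the form degree. Then $\Psi=q$ and $\rho=|q|^2\det h$, with $|q|^2\equiv m^{\alpha\beta}q_\alpha q_\beta$ in the Einstein frame. Equation \eqref{eq:master} gives the $(p,q)$-string Lagrangian $\mp|q|\,\vol+q_\alpha B_2^\alpha$.

For $n=2$ in type IIA theory, $B_2$ generates the second factor of $\fg=\mathfrak{sl}(3)\oplus\mathfrak{sl}(2)$, and we use the grading of that factor. Then $\Psi=q$ and $\rho=\mu^2\det h$ in the string frame, which gives the fundamental string.

In both cases $\rho\neq0$, and the proofs of (A) and (B) proceed as in Sect.~\ref{sec:D}. Equation \eqref{eq:open} gives $g\propto h$. In type IIA theory this requires us to choose the 1-form in $\ell$, which commutes with $q$, so that it cancels $\sfC_1$ at the given point.

The last case is $n=6$ in type IIA theory. Here $\fg=\mathfrak e_{7(7)}$ is the M-theory algebra of $\Sigma\times S^1$, and $\fn$ consists of $\Lambda^1$ and of the 3- and 6-forms on $\Sigma\times S^1$. The closed 1-form in $\tilde\cL$ is locally $\rmd X^{11}$. It rotates $q$ into the tangent 6-vector of the graph $\Sigma'\subset\Sigma\times S^1$ of $X^{11}(\sigma)$.

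We split tensors orthogonally along $\Sigma'$, and grade them by the number of lower minus upper normal indices. After conjugation by the M-theory potentials, $J$ has only non-negative grades. Its part of grade zero is the M5-brane current of Sect.~\ref{sec:M5} on $\Sigma'$. Since the adjoint reverses the grade, $J^\dagger=J$ holds if and only if the positive grades vanish and \eqref{eq:U} holds on $\Sigma'$.

The variation with respect to the background is then given by \eqref{eq:Theta}. The equation for $X^{11}$ is $\rmd J_{-1}=0$, because shifts of the eleventh coordinate are the gauge transformations of $\sfC_1$. We thus obtain the equations of an M5-brane transverse to the circle, which define the type IIA NS5-brane \cite{BNS5}. Conversely, the current of such an M5-brane satisfies \eqref{eq:closed}, since the integral of \eqref{eq:Theta} vanishes for gauge transformations and for shifts of $X^{11}$. Choosing $N$ such that the normal components of $H_3$ and $H_6$ vanish, we find the indefinite $g$ of Sect.~\ref{sec:M5}. This completes the proof of (A) and (B).

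\section{Conclusion}
\label{sec:concl}

We have shown that the single action
\begin{align}
 S=\frac12\int_\Sigma\rmd^{p+1}\sigma\;\Lambda^{ab}\,\cM_{IJ}\,\cP^I_a\,\cP^J_b
\end{align}
gives the conventional equations of all the branes in Table~\ref{tab}. Its only inputs are the section and the dimension of the worldvolume. The charge, the Wess--Zumino term, the DBI determinant and the non-linear duality relations all follow from the equations of motion. For the M2-, M5- and D3-branes, the duality relation is equivalent to the vanishing of the generalized metric on the worldvolume.

The analysis has the following limits. It is bosonic and classical, and it concerns equations of motion. We have not studied the canonical structure, where the undetermined components of the multiplier and of $\cL$ will need care. For D2-, D4-, D6- and type II five-branes, statement (A) is proven only for the vector form. The target-space action \eqref{eq:action} is $E_{d(d)}$ covariant for $d\leq7$, whereas for the KKM and for the full spacetime we have used the reduced action \eqref{eq:reduced}. The Romans mass has been set to zero.

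Exotic branes and D$p$-branes with $p\geq7$ would require $\mathfrak e_9$ and beyond. The group theory used here rests on the Bruhat decomposition, which has a Kac--Moody counterpart, but the action would involve infinitely many auxiliary fields. Whether this can be controlled, and whether the action admits a $\kappa$-symmetric extension, are left open.

\appendix

\section{Conventions and root elements}
\label{app:root}

\subsection{Conventions}

The signature is mostly plus, $\vol=\sqrt{-h}\,\rmd^n\sigma$, and $\alpha\wedge*\beta=(\alpha\cdot\beta)\,\vol$. In particular, $\iota_u\vol\cdot\iota_w\vol=-h(u,w)$. On 3-forms in six dimensions $**=1$, so that $h(w,\cdot)\wedge H\wedge\alpha=(\alpha\cdot\iota_w{*H})\,\vol$ for any 2-form $\alpha$.

Roots have squared length two, and $\pair{E_\alpha}{E_{-\alpha}}=1$. We write $G$ for the connected split group with Lie algebra $\fg$. In an orthonormal frame, distinct weight spaces of $V$ are orthogonal with respect to $\cM$. In that frame, $\dagger$ is the transposition $E_\alpha\mapsto E_{-\alpha}$ composed with time reflection. Hence $\xi\mapsto-\xi^\dagger$ is an automorphism of $\fg$ that preserves $\pair{\cdot}{\cdot}$ and maps root elements to root elements.

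\subsection{Properties of root elements}

Every root element $Q$ satisfies
\begin{align}
 [Q,[Q,\xi]]=-2\,\pair{Q}{\xi}\,Q\qquad(\xi\in\fg)\,.
\label{eq:extremal}
\end{align}
It suffices to check this for $Q=E_\alpha$. Since $\fg$ is simply laced, both sides then vanish on every Chevalley generator except $E_{-\alpha}$, where both equal $-2E_\alpha$. For $r\leq7$, the representation $V$ is minuscule, so $Q^2=0$ on $V$.

The following three properties are consequences of the Bruhat decomposition of $G$.

\medskip\noindent
(R1) \emph{Let $x=\cL v$ with $v\in T\Sigma$, and define $J$ by $\pair{J}{\xi}=\cM(x,\xi x)$. If $\cM(x,x)=0$, then either $J=0$, or $J$ is a root element whose image contains $x$.}

Let $z$ be a lowest weight vector and $z^*$ the dual covector. We may assume $v\neq0$. Then $x\propto g_1z$ for some $g_1\in G$. Passing through an orthonormal frame, we also have $\cM(x,\cdot)\propto z^*\circ g_2$ for some $g_2\in G$. Write $g_2g_1=b'wb$, where $w$ represents a Weyl group element, and $b$ and $b'$ lie in the opposite Borel subgroups that preserve the lines of $z$ and $z^*$. With $\xi'\equiv b\,g_1^{-1}\xi\,g_1b^{-1}$, we find
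\begin{align}
 \cM(x,x)\propto z^*(wz)\,,\qquad \cM(x,\xi x)\propto z^*(w\,\xi'z)\,,
\end{align}
with non-zero coefficients. If the first expression vanishes, then $z'\equiv w^{-1}z$ has a weight different from that of $z$. The second expression is then a linear function of $\xi'$ of definite non-zero weight. It is either zero or the pairing with a root vector, and that root vector maps $z'$ to a non-zero multiple of $z$.

\medskip\noindent
(R2) \emph{A root element is conjugate under $\sfN$ to its component of lowest degree.}

Choose a Borel subgroup whose unipotent radical is $\sfN\,\sfN_0$, where $\sfN_0$ is generated by root vectors of degree zero. It preserves the line of the highest root vector of each simple factor. By the Bruhat decomposition, every root element is therefore a multiple of $NN_0E_\alpha N_0^{-1}N^{-1}$ with $N\in\sfN$ and $N_0\in\sfN_0$. The element $N_0E_\alpha N_0^{-1}$ is homogeneous, and conjugation by $N$ adds only terms of higher degree.

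\medskip\noindent
(R3) \emph{If $\fg$ is simple, any two root elements are simultaneously conjugate to multiples of root vectors.}

Up to scale, they are $g_1E_\theta\,g_1^{-1}$ and $g_2E_\theta\,g_2^{-1}$, where $\theta$ is the highest root. Write $g_1^{-1}g_2=bwb'$, where $b$ and $b'$ preserve the line of $E_\theta$. Conjugation by $(g_1b)^{-1}$ gives multiples of $E_\theta$ and $E_{w\theta}$.

\begin{thebibliography}{99}
\bibitem{Duff} M.~J.~Duff, Nucl.\ Phys.\ B {\bf 335} (1990) 610.
\bibitem{Hull04} C.~M.~Hull, hep-th/0406102.
\bibitem{LeePark} K.~Lee and J.-H.~Park, arXiv:1307.8377.
\bibitem{Hull07} C.~M.~Hull, hep-th/0701203.
\bibitem{BGPW} D.~S.~Berman, H.~Godazgar, M.~J.~Perry and P.~West, arXiv:1111.0459.
\bibitem{CSW} A.~Coimbra, C.~Strickland-Constable and D.~Waldram, arXiv:1112.3989.
\bibitem{HS} O.~Hohm and H.~Samtleben, arXiv:1308.1673.
\bibitem{SU16} Y.~Sakatani and S.~Uehara, arXiv:1607.04265.
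\bibitem{SU17} Y.~Sakatani and S.~Uehara, ``Exceptional M-brane sigma models and $\eta$-symbols,'' arXiv:1712.10316.
\bibitem{SU20} Y.~Sakatani and S.~Uehara, ``Born sigma model for branes in exceptional geometry,'' arXiv:2004.09486.
\bibitem{AB} A.~S.~Arvanitakis and C.~D.~A.~Blair, arXiv:1802.00442.
\bibitem{West} P.~West, ``$E_{11}$, brane dynamics and duality symmetries,'' arXiv:1801.00669.
\bibitem{HK} M.~Hatsuda and K.~Kamimura, arXiv:1305.2258.
\bibitem{Osten21} D.~Osten, arXiv:2103.03267.
\bibitem{Osten24} D.~Osten, ``On the universal exceptional structure of world-volume theories in string and M-theory,'' arXiv:2402.10269.
\bibitem{OO} J.~O'Connor and D.~Osten, ``Duality-covariant particles and exotic branes,'' arXiv:2606.26504.
\bibitem{BLT} E.~Bergshoeff, L.~A.~J.~London and P.~K.~Townsend, hep-th/9206026.
\bibitem{Townsend} P.~K.~Townsend, hep-th/9705160; M.~Cederwall and P.~K.~Townsend, hep-th/9709002.
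\bibitem{BT} E.~Bergshoeff and P.~K.~Townsend, hep-th/9804011.
\bibitem{CNS} M.~Cederwall, B.~E.~W.~Nilsson and P.~Sundell, hep-th/9712059.
\bibitem{CW} M.~Cederwall and A.~Westerberg, hep-th/9710007.
\bibitem{WW} A.~Westerberg and N.~Wyllard, ``Towards a manifestly $SL(2,\mathbb Z)$-covariant action for the type IIB $(p,q)$ super-five-branes,'' hep-th/9905019.
\bibitem{PST} M.~Perry and J.~H.~Schwarz, hep-th/9611065; P.~Pasti, D.~Sorokin and M.~Tonin, hep-th/9701037.
\bibitem{KV} S.-L.~Ko and P.~Vanichchapongjaroen, arXiv:1605.04705 and arXiv:1712.06408.
\bibitem{Van} P.~Vanichchapongjaroen, arXiv:2011.14384.
\bibitem{Bansal} S.~Bansal, arXiv:2307.13449.
\bibitem{Blair} C.~D.~A.~Blair, arXiv:1707.07572.
\bibitem{BBR} J.~Berkeley, D.~S.~Berman and F.~J.~Rudolph, arXiv:1403.7198.
\bibitem{SC} C.~Strickland-Constable, ``Classical worldvolumes as generalised geodesics,'' arXiv:2102.00555.
\bibitem{Siegel} W.~Siegel, Nucl.\ Phys.\ B {\bf 238} (1984) 307.
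\bibitem{BNS} G.~Bossard, H.~Nicolai and K.~S.~Stelle, arXiv:0902.4438.
\bibitem{CdFPSW} D.~Cassani, O.~de Felice, M.~Petrini, C.~Strickland-Constable and D.~Waldram, arXiv:1605.00563.
\bibitem{GGP} H.~Godazgar, M.~Godazgar and M.~J.~Perry, arXiv:1303.2035.
\bibitem{HSW} P.~S.~Howe, E.~Sezgin and P.~C.~West, hep-th/9702008 and hep-th/9702111.
\bibitem{SS} E.~Sezgin and P.~Sundell, hep-th/9902171.
\bibitem{GW} G.~W.~Gibbons and P.~C.~West, hep-th/0011149.
\bibitem{HJ} C.~M.~Hull and B.~Julia, hep-th/9803239.
\bibitem{BRKOR} E.~Bergshoeff, M.~de Roo, S.~Kerstan, T.~Ort\'{\i}n and F.~Riccioni, hep-th/0611036.
\bibitem{BJO} E.~Bergshoeff, B.~Janssen and T.~Ort\'{\i}n, hep-th/9706117.
\bibitem{BEL} E.~Bergshoeff, E.~Eyras and Y.~Lozano, hep-th/9802199.
\bibitem{BNS5} I.~Bandos, A.~Nurmagambetov and D.~Sorokin, hep-th/0003169.
\end{thebibliography}

\end{document}
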